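# Minimal presentations of divided power algebras over an operad

Claude

*Autonomous unpublished manuscript*

**Abstract.** Ikonicoff presented the divided power algebras over a reduced operad, over a field, by taking every operation as a generator and every composite as a relation. We extend this to arbitrary commutative rings and give a necessary and sufficient condition for a system of generators and relations to suffice. For every connected operad over a field we construct a minimal presentation and characterise finite generation and finite presentability. We apply this to Koszul operads, set operads, pre-Lie algebras and level algebras. We also give explicit axioms for divided power Poisson algebras in every odd characteristic.

## 1. Introduction

### 1.1 Previous results

Let $k$ be a commutative ring. All symmetric sequences and operads are reduced, that is, zero in arity $0$. Put
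$$\Gamma(M,V)=\bigoplus_n (M(n)\otimes V^{\otimes n})^{S_n}.$$
For an operad $P$, this is Fresse's monad $\Gamma(P)$ [F1]. Over a field of characteristic $p$, the operads $Com$ and $Lie$ give classical divided power algebras and restricted Lie algebras.

For non-negative integers $r=(r_1,\dots,r_s)$ with sum $n$, let $S_r\le S_n$ be the Young subgroup. An **$M$-structure** on a module $A$ is a family of maps $\beta_{x,r}:A^s\to A$, for $x\in M(n)^{S_r}$, satisfying the following axioms. Here $\mathrm{Tr}$ denotes the sum over cosets.

- (β1) Permuting the variables together with the blocks of inputs of $x$ does not change the value.
- (β2) A variable with exponent $0$ may be deleted.
- (β3) $\beta_{x,r}(\lambda a_1,\dots)=\lambda^{r_1}\beta_{x,r}(a_1,\dots)$.
- (β4) $\beta_{x,(i,j,\dots)}(a,a,\dots)=\beta_{\mathrm{Tr}\,x,(i+j,\dots)}(a,\dots)$.
- (β5) $\beta_{x,(m,\dots)}(a+b,\dots)=\sum_{i+j=m}\beta_{x,(i,j,\dots)}(a,b,\dots)$.
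- (β6) $\beta_{x,r}$ is linear in $x$.

For an operad there is one more axiom.

- (β7) $\beta_{1,(1)}=\mathrm{id}$ and, when all exponents are positive,
$$\beta_{x,r}\big(\beta_{y_1,q_1}(\mathbf a_1),\dots,\beta_{y_s,q_s}(\mathbf a_s)\big)=\beta_{z,(r_iq_{ij})}(\mathbf a_1,\dots,\mathbf a_s).$$
Here $z$ is the transfer of $x(y_1^{\times r_1},\dots,y_s^{\times r_s})$ from $\prod_i S_{q_i}\wr S_{r_i}$ to $\prod_{i,j}S_{r_iq_{ij}}$, with the inputs grouped by variable.

The main theorem of Ikonicoff [I1] states that, over a field, $\Gamma(P)$-algebras are the $P$-structures satisfying (β7).

The best general refinement I know is due to Dokas, Frankland and Ikonicoff [DFI, Prop. 3.4]: in characteristic $p$, the operations whose exponents are powers of $p$ generate. This does not address relations, and it is not minimal. For $Com$ it leaves infinitely many operations, although the product and $\gamma_p$ suffice [S].

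Smaller presentations are known in special cases:

- for pre-Lie algebras, by weighted braces in arbitrarily many variables [C, Ve];
- for operads built from a distributive law, in terms of the two factors [I2];
- for level algebras in characteristic $2$, by the product and a divided square [I2];
- for Poisson algebras, with explicit relations in characteristics $2$ [F1] and $3$ [I2]. An explicit form for $p>3$ is left open in [I2].

### 1.2 New results

Over a general ring, a **divided power $P$-algebra** means a model of the algebraic theory whose free algebra on a set $X$ is $\Gamma(P,kX)$.

Call $M$ **good** if all $M(n)^{S_r}$ are projective over $k$. This is automatic over a field. It also holds for permutation modules over any ring, and for free modules over a principal ideal domain.

**Theorem A.** *For every commutative ring and every reduced operad $P$, divided power $P$-algebras are exactly the $P$-structures satisfying (β7). If $P$ is good and $A$ is projective, such structures on $A$ are also exactly the algebra structures over Fresse's monad.*

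Theorem A is preparatory. The main results are Theorems B and C, which describe all presentations and then the smallest one.

Let $E,R$ be good, and let $F=\mathbf F(E)$ be the free operad. Let $\varphi:F\to P$ be an operad map and $\rho:R\to F$ an equivariant map with $\varphi\rho=0$. By Lemma 3 below, an $E$-structure has derived operations $\beta_{y,r}$ for all $y\in F(n)^{S_r}$. We say that **$(E,R)$ presents $\Gamma(P)$** if restriction along $\varphi$ identifies divided power $P$-algebras with the $E$-structures satisfying
$$\beta_{\rho(z),r}=0\qquad\text{for all } r \text{ and all } z\in R(n)^{S_r}.\tag{1}$$
A sequence is **Young-exact** if its $S_r$-invariants are exact for every $r$.

Call $P$ **connected** if it has a weight grading $P=\bigoplus_{w\ge0}P_w$ in which $P_0$ is the unit sequence $I$. Every operad with $P(1)=k$ is connected, with $w=n-1$. In statements about connected operads, $E$ and $R$ have positive weights and all maps are homogeneous.

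For connected $P$, let $B_j=B_jP$ be the summand of $P^{\circ j}$ in which each of the $j$ levels has positive total weight. The alternating sum $d$ of the compositions of adjacent levels makes $B_*$ the normalised bar complex [F2]. Write
$$H_j(r)=H_j\big(B_*(n)^{S_r}\big),\qquad H_j=\bigoplus_r H_j(r),\qquad H_j(V)=H_j\big(\Gamma(B_*,V)\big),$$
where the sum is over all $r$ with positive parts. Invariants are taken before homology.

The positive-weight part of $F$ is $E\oplus F'$, where $F'$ is spanned by trees with at least two vertices. Cutting just above the root vertex gives $c:F'\to B_2F$. Put $\kappa=\mathrm{id}\oplus\varphi c:E\oplus F'\to E\oplus B_2$.

**Theorem B (all presentations).** *Let $k$ be any commutative ring.*

1. *For any reduced $P$, the pair $(E,R)$ presents $\Gamma(P)$ if and only if $\mathbf F(E\oplus R)^+\to F\to P\to0$ is Young-exact. Here $+$ denotes the trees with at least one $R$-vertex, and the first map substitutes $\rho$.*
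2. *If $P$ is good and connected, $(E,R)$ presents $\Gamma(P)$ if and only if the following sequence is Young-exact:*
$$R\oplus B_3\xrightarrow{(\kappa\rho,\,d)}E\oplus B_2\xrightarrow{(\varphi,\,d)}B_1\longrightarrow0.\tag{2}$$

For connected $P$, Ikonicoff's presentation amounts to the choice $E=B_1$, $R=B_2$, for which (2) is split exact.

Now let $k$ be a field. A **Young module** will mean a summand of a direct sum of modules $k[S_n/S_r]$. A **Young presentation** is one in which $E$ and $R$ consist of Young modules. A copy of $k[S_n/S_r]$ in $E$ stands for one operation of multidegree $r$ together with its polarisations. A copy in $R$ stands for one identity together with its polarisations.

Let $\mathbb Y_n=\bigoplus_r k[S_n/S_r]$, summed over $r$ with positive parts, and put
$$hM=\mathrm{Hom}_{S_n}(\mathbb Y_n,M)=\bigoplus_rM^{S_r}.$$
This is a module over the finite-dimensional algebra $\mathcal S_n=\mathrm{End}_{S_n}(\mathbb Y_n)^{op}$. So is the arity-$n$ part of $H_j$. Projective covers are taken over $\mathcal S_n$, separately in each arity and weight.

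**Theorem C (the minimal presentation).** *Let $P$ be connected over a field.*

1. *There is a Young presentation $(E,R)$ of $\Gamma(P)$ such that every Young presentation $(E',R')$ satisfies*
$$E'\cong E\oplus C,\qquad R'\cong R\oplus C\oplus C'$$
*for some $C,C'$. Here $hE$ is the projective cover of $H_1$, and $hR$ is the projective cover of an extension*
$$0\to H_2\to Z\to\ker(hE\to H_1)\to0 .$$
2. *$\Gamma(P)$ is generated by finitely many operations, besides the linear ones, if and only if $\dim H_1<\infty$. It has a presentation with $E,R$ finite-dimensional if and only if $\dim H_1+\dim H_2<\infty$.*

Sections 5–7 prove the following in characteristic $p$.

- For odd $p$, a binary Koszul operad and its Koszul dual need the same number of generators of degree $p$. For $Com$ and $Lie$ these are $\gamma_p$ and the $p$-map.
- For set operads, all $H_j$ are given by a topological formula.
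- Divided power pre-Lie algebras are minimally generated by the product and one operation in one variable of each degree $p^i+1$, $i\ge1$. We also determine the degrees of the minimal relations.
- For odd $p$, divided power level algebras cannot be generated by operations in a bounded number of variables.
- For odd $p$, three explicit compatibility identities define divided power Poisson algebras.

Reading generators and relations from low-degree bar homology is a classical idea. The point here is that for divided powers the correct complex is that of Young invariants.

## 2. Divided powers over a ring

View $M$ as a functor on finite sets and bijections. An element of $\Gamma(M,V)$ is then a natural family $t_\Omega\in M[\Omega]\otimes V^{\otimes\Omega}$ that vanishes for large $\Omega$.

For $x\in M(n)^{S_r}$ and $v\in V^s$, define the **symbol** $\langle x;v\rangle_r$ to be the family
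$$\sum_f x_f\otimes\bigotimes_{\omega\in\Omega}v_{f(\omega)}.$$
Here $f:\Omega\to\{1,\dots,s\}$ runs over the maps with fibre sizes $r$. The element $x_f$ is $x$ transported along any bijection taking the blocks of $r$ to the corresponding fibres. Symbols satisfy (β1)–(β6), directly from this formula.

**Lemma 1.** *Let $V$ be projective. Then symbols span $\Gamma(M,V)$. Every family of maps $b_{x,r}:V^s\to A$ satisfying (β1)–(β6) is induced by a unique linear map $\Gamma(M,V)\to A$.*

*Proof.* We follow [I1]. Suppose $V$ has an ordered basis. Decomposing $V^{\otimes n}$ into orbits gives
$$\Gamma(M,V)=\bigoplus_{v_1<\dots<v_s}\ \bigoplus_{r_1,\dots,r_s>0}M(n)^{S_r},\tag{3}$$
where $x$ corresponds to $\langle x;v\rangle_r$. Define the linear map on these summands by $b$.

An arbitrary symbol reduces to these ones: expand by (β5) and (β3), delete by (β2), sort by (β1) and merge by (β4). The same steps are valid for $b$, so the map has the required value on all symbols. The projective case follows by passing to a retract. ∎

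By (3), a sequence is Young-exact if and only if $\Gamma(-,V)$ makes it exact for all free $V$, or equivalently for all projective $V$.

Recall that $(M\circ N)[\Omega]=\bigoplus_\pi M[\pi]\otimes\bigotimes_{b\in\pi}N[b]$, summed over partitions $\pi$ of $\Omega$. Define
$$\theta:\Gamma(M,\Gamma(N,V))\to\Gamma(M\circ N,V)$$
as follows. The $\pi$-component of $\theta(t)_\Omega$ is obtained from $t_\pi\in M[\pi]\otimes\Gamma(N,V)^{\otimes\pi}$ by evaluating the factor indexed by $b$ on the set $b$.

The map $\theta$ is natural and unital. It is associative, since both composites evaluate on nested partitions. Following $\theta$ by the composition of $P$ gives the multiplication of Fresse's monad.

**Lemma 2.** *(a) The operations of $\Gamma(P,V)$ satisfy (β7).*

*(b) If $M,N$ are good and $V$ is projective, then $\theta$ is bijective. Moreover $M\circ N$ is good.*

*Proof.* (a) It suffices to compute $\theta$ on a symbol whose arguments are symbols. The result is a sum indexed by a partition $\pi$, a map $f$ on $\pi$ with fibre sizes $r$, and a map on each block $b$ with fibre sizes $q_{f(b)}$. The symmetric group of $\Omega$ permutes these data transitively, with stabiliser $\prod S_{q_i}\wr S_{r_i}$. Grouping the terms by the induced map $\Omega\to\{(i,j)\}$ gives (β7).

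(b) The group $S_m$ acts freely on ordered partitions into $m$ nonempty blocks. Hence
$$\Gamma(M\circ N,V)=\bigoplus_m\Big(\bigoplus_{n_1,\dots,n_m}\big(M(m)\otimes\bigotimes_i N(n_i)\otimes V^{\otimes n_i}\big)^{\prod S_{n_i}}\Big)^{S_m}.$$
The modules $M(m)$ and $N(n_i)\otimes V^{\otimes n_i}$ are projective, and by (3) so are the invariants of the latter. Invariants of a finite group commute with tensoring by a flat module. Applying this one factor at a time shows that $\theta$ is bijective.

Finally, $\Gamma(M,\Gamma(N,kX))$ is projective, and each $(M\circ N)(n)^{S_r}$ is a summand of it for suitable $X$. ∎

**Proof of Theorem A.** We have seen that $\Gamma(P,kX)$ satisfies the axioms. Suppose $A$ satisfies them, and take a map $X\to A$.

Lemma 1 gives a linear map $\Gamma(P,kX)\to A$, which extends the given map by the unit axiom. It commutes with the operations on tuples of symbols by (β7), hence on all tuples by (β5). It is the only such extension, since symbols span. So the two varieties have the same free algebras and coincide.

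Now let $P$ be good and $A$ projective. By Lemma 1, $P$-structures on $A$ are linear maps $\Gamma(P,A)\to A$. Symbols of symbols span $\Gamma(P,\Gamma(P,A))$, so the axioms of an algebra over the monad are precisely (β7). ∎

**Lemma 3.** *If $E$ is good, then $F=\mathbf F(E)$ is good and $\Gamma(F,kX)$ is the free $E$-structure on $X$. Thus $E$-structures are the same as divided power $F$-algebras.*

*Proof.* Grade $F=I\oplus E\circ F$ by the number of vertices. Induction and Lemma 2 show that $F$ is good, and that $A=\Gamma(F,kX)$ satisfies $A=kX\oplus\Gamma(E,A)$.

Let $X\to A'$ be a map to an $E$-structure. It defines a linear map $f$ in degree $0$. Once $f$ is defined in degrees below $m$, Lemma 1 extends it uniquely to degree $m$ by $\langle e;u\rangle_r\mapsto\beta_{e,r}(fu)$. This constructs the unique homomorphism extending the given map. ∎

## 3. Proof of Theorem B

An *ideal* of an $E$-structure is a submodule that contains $\beta_{e,r}(u)$ whenever it contains some $u_i$ with $r_i>0$. By (β3) and (β5), ideals are exactly the kernels of homomorphisms. They therefore have the same property for the derived operations $\beta_{y,r}$.

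Put $V=kX$ and $A=\Gamma(F,V)$. Let $J$ be the ideal generated by all values of the operations in (1). Then $A/J$ is the free $E$-structure on $X$ satisfying (1). Hence $(E,R)$ presents $\Gamma(P)$ if and only if
$$A/J\longrightarrow\Gamma(P,V)\tag{4}$$
is bijective for every $X$.

**Part 1.** Put $G=\mathbf F(E\oplus R)$. The map $\Gamma(G,V)\to A$ that kills $R$ has kernel $\Gamma(G^+,V)$. By the universal properties in Lemma 3, this kernel is the ideal generated by the values of the $R$-operations.

Substituting $\rho$ gives another surjective homomorphism $\Gamma(G,V)\to A$, which carries this ideal onto $J$. So $J$ is the image of $\Gamma(G^+,V)$, and the assertion follows.

**Part 2.** Give $V$ weight $0$. By (β5), $J$ is graded, and $J_0=0$. Thus (4) is bijective in weight $0$. Both implications follow by induction on the weight from the next lemma.

**Lemma 4.** *Let $w>0$, and suppose that (4) is bijective in weights below $w$ for all $X$. Then $\kappa$ induces a surjection*
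$$A_w\to\Gamma(E\oplus B_2,V)_w\big/\,d\,\Gamma(B_3,V)_w\tag{5}$$
*and an isomorphism*
$$(A/J)_w\cong\operatorname{coker}\big(\Gamma(R\oplus B_3,V)_w\to\Gamma(E\oplus B_2,V)_w\big).$$
*Under this isomorphism, (4) is induced by $(\varphi,d)$.*

*Proof.* Abbreviate $\Gamma(M,V)_w$ to $\Gamma M$. All symbols below have homogeneous entries and positive exponents. Let $K=\ker\varphi$.

*Step 1: the free operad.* An element of $B_2F$ is a sum of terms $[eu\,|\,v]$, where $e$ is the root vertex and $u$ is the rest of the first level. Define $c[eu|v]=[e|u|v]$ if $u$ has positive weight, and $c[e|v]=0$. We have
$$d[e|u|v]=[eu|v]-[e|uv],\qquad cd[eu|v]=[e|uv].$$
So $dc+cd=\mathrm{id}$ on $B_2F$, and $dc=\mathrm{id}$ on $F'$. These maps are equivariant. Hence $d$ and $c$ induce inverse isomorphisms
$$\Gamma B_2F\big/d\,\Gamma B_3F\cong\Gamma F'.\tag{6}$$

*Step 2: comparison with $P$.* For $j\ge2$, the weight-$w$ part of $B_j$ involves only operations of weight below $w$. By hypothesis, $0\to K_{<w}\to F_{<w}\to P_{<w}\to0$ is Young-exact.

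By Lemma 2(b), the map $\Gamma B_2F\to\Gamma B_2$ is a sum of bihomogeneous components of the composite
$$\Gamma(F_{<w},A_{<w})\to\Gamma(P_{<w},A_{<w})\to\Gamma(P_{<w},(A/J)_{<w}).$$
Since $A_{<w}$ is projective, the first arrow is onto with kernel $\Gamma(K_{<w},A_{<w})$. Each symbol in its target lifts to a symbol with the same arguments.

The module $(A/J)_{<w}=\Gamma(P_{<w},V)$ is projective, so $J_{<w}$ is a summand of $A_{<w}$. Hence the second arrow is split surjective. By (β5), its kernel is spanned by the symbols with an argument in $J$.

Consequently $\Gamma B_2F\to\Gamma B_2$ is onto. Its kernel $N$ is spanned by those symbols $\langle y;u\rangle_r$ of total weight $w$, with $0<\mathrm{wt}(y)<w$, for which $y\in K$ or some $u_i\in J$. Applying the same argument to one more level shows that $\Gamma B_3F\to\Gamma B_3$ is onto.

By (6), $\kappa$ therefore induces an isomorphism
$$A_w/dN\ \cong\ \Gamma E\oplus\big(\Gamma B_2/d\,\Gamma B_3\big).\tag{7}$$
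In particular (5) is onto.

*Step 3: $J_w=dN+\rho(\Gamma R)$.* Take a spanning symbol $\langle y;u\rangle_r$ of $N$. Its image under $d$ is $\beta_{y,r}(u)$. If some $u_i\in J$, this lies in $J$. If $y\in K$, apply the hypothesis with $X=\{1,\dots,s\}$. It shows that $\beta_{y,r}=0$ is a consequence of (1), so again $\beta_{y,r}(u)\in J$. Clearly $\rho(\Gamma R)\subseteq J$.

Conversely, $J_w$ is spanned by elements of two kinds.

- Elements $\beta_{e,r}(u)$ with $e\in E$ and some $u_i\in J$. These lie in $dN$, because $J_0=0$.
- Elements $\beta_{\rho(z),r}(u)$. These lie in $\rho(\Gamma R)$ if all $u_i$ have weight $0$, and in $dN$ otherwise.

Dividing (7) by the image of $\Gamma R$ gives the asserted isomorphism. The last statement holds because $(\varphi,d)\kappa=\varphi$. ∎

*Remark.* Over a $\mathbb Z_{(p)}$-algebra, Young-exactness need only be tested when all $r_i$ are powers of $p$. Indeed, splitting each $r_i$ according to its base-$p$ expansion, as in [DFI], gives a Young subgroup of $S_r$ of index prime to $p$. The $S_r$-invariants are a natural retract of the invariants of this subgroup.

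## 4. Proof of Theorem C

We use three standard facts.

- The functor $h$ is faithful, since $kS_n$ is a summand of $\mathbb Y_n$.
- It is an equivalence from Young modules to projective $\mathcal S_n$-modules, and $\mathrm{Hom}(Y,M)=\mathrm{Hom}(hY,hM)$ for every Young module $Y$ and every $M$.
- Every module over a finite-dimensional algebra has a projective cover. Any surjection onto it from a projective module is the direct sum of that cover and a zero map.

**Existence.** Put $U=hB_2/d\,hB_3$. The map $d:U\to hB_1$ has kernel $H_2$ and cokernel $H_1$. Choose a projective cover $hE\to H_1$ and lift it to $\varphi:E\to B_1$. Then $hE\oplus U\to hB_1$ is onto. Its kernel $Z$ is an extension as in the statement. Choose a projective cover $hR\to Z$.

We construct $\rho$ by induction on the weight. Suppose that it is defined, and that (4) is bijective, in weights below $w$. The surjection (5) does not involve $R_w$, and it shows that $hF_w\to(hE\oplus U)_w$ is onto.

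By projectivity, $hR_w\to Z_w$ lifts to $hF_w$. This gives $\rho:R_w\to F_w$, and $\varphi\rho=0$ because $h$ is faithful. Now (2) is Young-exact in weight $w$, so Lemma 4 completes the induction.

**Minimality.** Let $(E',R')$ be a Young presentation, with map $\varphi'$. Put $Z'=\ker(hE'\oplus U\to hB_1)$. By Theorem B, both $hE'\to H_1$ and $hR'\to Z'$ are onto.

Write $hE'=hE\oplus hC$ so that the map to $H_1$ is the chosen cover on $hE$ and zero on $hC$. Then $\varphi'-(\varphi,0)$ lands in $dU$. By projectivity it equals $d\eta$ for some $\eta:hE'\to U$.

The automorphism $(e,u)\mapsto(e,u+\eta e)$ carries $Z'$ onto $Z\oplus hC$. Thus the projective cover $hR\oplus hC$ of $Z'$ is a summand of $hR'$. This proves part 1.

**Finiteness.** The "if" statements follow from part 1.

By (3), every operation is a finite sum of homogeneous operations $\beta_{x,r}$. A generating family therefore gives a sum $E'$ of modules $k[S_n/S_r]$, one for each component of positive weight, such that $h\mathbf F(E')\to hP$ is onto. Since $\varphi'=(\varphi',d)\kappa$, the map $hE'\to H_1$ is onto. If the family is finite, then $\dim H_1<\infty$.

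For any presentation $(E',R')$, exactness of (2) makes $H_1$ a quotient of $hE'$ and $H_2$ a subquotient of $hR'$. This proves part 2. ∎

## 5. Koszul operads and set operads

From now on, $k$ is a field of characteristic $p>0$.

### 5.1 Generators of degree $p$

We use the following result [F2, §§4–5]. If $P$ is a binary quadratic Koszul operad with $\dim P(2)<\infty$, then $B_*(n)$ has homology only in its top degree $n-1$, where it is $P^!(n)^*\otimes\mathrm{sgn}$.

**Theorem 5.** *Let $p$ be odd, and let $P$ be generated by a finite-dimensional space of binary operations. In the minimal presentation, $E(p)$ is a trivial module of dimension $\dim\hat H^0(S_p,P(p))$. If $P$ is quadratic Koszul, this dimension is the same for $P$ and $P^!$.*

*Proof.* A $p$-cycle preserves no partition of $\{1,\dots,p\}$ other than the two trivial ones. So for $j\ge2$, the module $B_j(p)$ is a sum of modules induced from subgroups of order prime to $p$. It is therefore projective.

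The map $B_2(p)\to P(p)$ is onto, and all invariants of a projective module are norms. Hence $H_1((p))=\hat H^0(S_p,P(p))$. The other Young subgroups of $S_p$ have order prime to $p$, so their $H_1(r)$ vanish. Thus $H_1$ in arity $p$ is a sum of copies of the one-dimensional top of the indecomposable projective $h(k)$. This proves the first assertion.

In the Koszul case, dimension shifting through $B_2,\dots,B_{p-1}$ gives the first of the isomorphisms
$$\hat H^0(S_p,P(p))\cong\hat H^{p-2}(S_p,P^!(p)^*\otimes\mathrm{sgn})\cong\hat H^{-1}(S_p,P^!(p)^*)\cong\hat H^0(S_p,P^!(p))^*.$$
For the second, use $\hat H^*(S_p,M)=\hat H^*(C_p,M)^{\mathbb F_p^\times}$. The periodicity class in $H^{p-1}(C_p,k)$ transforms by the quadratic character of $\mathbb F_p^\times$, which is the restriction of $\mathrm{sgn}$. The third is Tate duality. ∎

### 5.2 Set operads

Let $P=k\mathcal B$, where $\mathcal B$ is a set operad with $\mathcal B(1)=\{1\}$. For $x\in\mathcal B(n)$, $n\ge2$, consider the factorisations of $x$ into $j$ nontrivial levels. They are the $(j-2)$-simplices of an augmented semi-simplicial set $\Delta_x$, whose only $(-1)$-simplex is $x$ (compare [F2, Va]).

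Fix $r$, and let $G$ be the stabiliser of $x$ in $S_r$. Let $\Delta_x^a$ consist of the simplices $\sigma$ such that $p^a$ divides $|G_\sigma|$. It is closed under faces.

**Theorem 6.** *With homology computed from augmented chains,*
$$H_j(r)\cong\bigoplus_{x\in S_r\backslash\mathcal B(n)}\ \bigoplus_{a\ge0}H_{j-2}\big(\Delta_x^a/G,\ \Delta_x^{a+1}/G;\,k\big).$$
*In particular, $H_1(r)$ has as a basis the orbit sums of those $x$ that have no nontrivial two-level factorisation fixed by a Sylow $p$-subgroup of $G$. All other orbit sums are boundaries.*

*Proof.* The complex $B_*(n)^{S_r}$ is the sum, over orbit representatives $x$, of the $G$-invariant chains of $\Delta_x$. These have the orbit sums $[\sigma]$ as a basis, and
$$d_i[\sigma]=[G_{d_i\sigma}:G_\sigma]\,[d_i\sigma].$$
Multiply each $[\sigma]$ by the prime-to-$p$ part of $|G_\sigma|$. The coefficient above becomes $1$ if the two stabiliser orders have the same $p$-part, and $0$ otherwise. So the complex splits into the stated relative complexes. The statements about $H_1$ follow from the same formula with $\sigma$ a vertex. ∎

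## 6. Pre-Lie algebras and level algebras

Write $\Gamma(V)=\bigoplus_{n\ge0}\Gamma^nV$ for the classical free divided power algebra, and $\Gamma^+(V)$ for its augmentation ideal.

### 6.1 Pre-Lie algebras

**Theorem 7.** *For $P=PreLie$ and $j\ge1$,*
$$H_j(V)\cong V\otimes\mathrm{Tor}_j^{\Gamma(V)}(k,k).$$
*The minimal presentation has $E(2)=kS_2$, the trivial module $E(p^i+1)=k$ for each $i\ge1$, and no other generators. Moreover $R(n)\ne0$ exactly when $n=1+p^i+p^j$ or $n=1+p^{i+1}$, with $i,j\ge0$. In particular, $\Gamma(PreLie)$ is not finitely generated.*

*Proof.* By [CL1], $PreLie(n)$ has as a basis the rooted trees on $\{1,\dots,n\}$. The composite $T(T_1,\dots,T_m)$ is the sum over all ways of attaching the root of $T_b$ to a vertex of $T_a$, for each child $b$ of $a$ in $T$. Keeping only the term in which every attachment is at a root gives the set operad $NAP$.

*A filtration.* For a basis element of $B_j(n)$, let $\delta$ be the sum of the depths of the vertices of its $NAP$ composite. In that composite, the depth of an input is the sum, over the levels, of the depths of the vertices lying under it.

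An attachment away from a root increases some depth and decreases none. Hence each face is the $NAP$ face plus terms with strictly larger $\delta$.

Filter by $\delta$. This finite filtration is defined by invariant subsets of a permuted basis, so taking the associated graded commutes with taking invariants. The associated graded complex is the sum, over rooted trees $T$, of the chains of the complexes $\Delta_T$ for $NAP$.

*Only corollas contribute.* A $NAP$ factorisation of $T$ is determined by its set of inner edges, which may be any set closed under passing to descendant edges (compare [CL2]). So $\Delta_T$ is the order complex of the nonempty proper sets $D$ of this kind.

Suppose $T$ is not a corolla, meaning that some vertex has depth at least $2$. Then the set $L$ of edges ending at leaves belongs to this poset, and so does each $D\cap L$. The inclusions $D\supseteq D\cap L\subseteq L$ give an $\mathrm{Aut}(T)$-equivariant contraction. Thus these trees contribute acyclic complexes, even after taking invariants.

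Corollas are exactly the trees with the least value $\delta=n-1$. Projection onto them is therefore a quasi-isomorphism on all Young invariants.

For a corolla, a $j$-level factorisation is an ordered partition of the leaves into $j$ nonempty blocks. Applying $\Gamma(-,V)$ gives $V\otimes\Gamma^+(V)^{\otimes j}$, with faces multiplying adjacent factors of $\Gamma^+(V)$. This is $V$ tensored with the bar complex of $\Gamma(V)$, which proves the formula.

*The minimal presentation.* The algebra $\Gamma(V)$ is a tensor product of algebras $k[y]/(y^p)$, where $y=\gamma_{p^i}(v)$, $i\ge0$, and $v$ runs over a basis. By the Künneth formula, $\mathrm{Tor}_1$ has these $y$ as a basis. For $\dim V\ge2$, $\mathrm{Tor}_2$ is nonzero exactly in degrees $p^i+p^j$ and $p^{i+1}$.

In arity $2$, $H_1=h(kS_2)$ is projective. In arity $q+1$ with $q=p^i>1$, the nonzero spaces $H_1(r)$ are those with $r=(q+1)$, $(1,q)$ or $(q,1)$, and each has dimension one.

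The sum of all corollas spans each of these spaces. For $r=(q+1)$ it gives $b\otimes\gamma_q(b)$. For $r=(1,q)$ it gives
$$a\otimes\gamma_q(b)+b\otimes a\gamma_{q-1}(b),$$
whose second term is a boundary. The case $(q,1)$ is symmetric.

So the indecomposable projective $h(k)$ maps onto $H_1$ in this arity, and is its projective cover. The assertion about $R$ follows from the extension in Theorem C. ∎

### 6.2 Level algebras

The operad $Lev$ is spanned by the functions $x:\{1,\dots,n\}\to\mathbb N$ with $\sum_l2^{-x(l)}=1$. Composition adds the *heights* $x(l)$ [I1].

Given $x$ and $r$, count the inputs of each height $i$ in each block of $r$. Write each count as a sum of powers of $p$, each used at most $p-1$ times. Call each term $p^e$ an *atom* of mass $p^e2^{-i}$. The masses sum to $1$.

Call $(x,r)$ *primitive* if no proper subfamily of two or more atoms has total mass an integer power of $2$.

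**Theorem 8.** *Let $p$ be odd and $n\ge2$. The $S_r$-orbits of those $x$ for which $(x,r)$ is primitive form a basis of $H_1(r)$. There is no $s$ such that $\Gamma(Lev)$ is generated by operations in at most $s$ variables, even together with their polarisations.*

*Proof.* A two-level factorisation of $x$ is the same as a partition of the inputs in which each block $b$ has mass $\sum_{l\in b}2^{-x(l)}$ equal to a power of $2$.

The stabiliser $G$ is a product of symmetric groups. The orbits of a Sylow $p$-subgroup $S$ correspond to the atoms, and $S$ is a direct product of groups each acting transitively on one orbit.

Suppose a subfamily of atoms violates primitivity. Its union, together with the remaining inputs as singletons, is a nontrivial $S$-fixed factorisation.

Conversely, let $b$ be a block with $1<|b|<n$ of an $S$-fixed factorisation. If $b$ lay in one orbit, then $|b|$ would be a power of $p$, and its mass could not be a power of $2$. So $b$ meets at least two orbits. The factor of $S$ belonging to any one of these orbits fixes a point of $b$, and hence preserves $b$. Thus $b$ is a union of at least two orbits, and $(x,r)$ is not primitive. Theorem 6 now gives the basis.

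For the second assertion, take $q=p^{2^u}$, and choose $m$ with $2^{m-1}<q<2^m$. Since $2^m-q\equiv-1\pmod{2^u}$, its binary expansion has the form
$$2^m-q=1+\sum_{j=1}^t2^{m-i_j},$$
with distinct $i_j<m$ and $t\ge u-1$.

Let $x$ have $q+1$ inputs of height $m$ and one input of each height $i_j$. Its orbit contributes $\Gamma^{q+1}V\otimes V^{\otimes t}$ to $\Gamma(Lev,V)$. The quotient of this by boundaries is a summand of $H_1(V)$.

Fix a basis of $V$. The monomial $\gamma_{q+1}(a)\otimes v_1\otimes\dots\otimes v_t$ has atoms of masses $q2^{-m},2^{-m},2^{-i_1},\dots,2^{-i_t}$. A proper subsum containing the first lies strictly between $1/2$ and $1$. Any other subsum with at least two terms is a sum of distinct powers of $2$, so it is not a power of $2$. Hence the monomial is primitive.

Whether a monomial in this summand is primitive does not depend on its last $t$ factors. So the boundaries are $D\otimes V^{\otimes t}$, where $D$ is a proper subspace of $\Gamma^{q+1}V$ when $V\neq0$. Consequently $H_1(V)$ has the natural quotient
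$$Q(V)=(\Gamma^{q+1}V/D)\otimes\Lambda^tV.$$
The functor $Q$ is nonzero, and vanishes when $\dim V<t$.

Suppose that operations in at most $s$ variables generate. As in the proof of Theorem C, $H_1(V)$ is then a natural quotient of a sum of functors $\Gamma^{r_1}V\otimes\dots\otimes\Gamma^{r_s}V$. This persists under field extension, so assume $k$ is infinite.

These functors are then spanned by tensors $\gamma_{r_1}(v_1)\otimes\dots\otimes\gamma_{r_s}(v_s)$. Each such tensor comes from a subspace of dimension at most $s$, so it maps to zero in $Q(V)$ when $t>s$. Taking $u>s+1$ gives a contradiction. ∎

## 7. Poisson algebras

The next result gives the explicit axioms sought in [I2]. It is proved directly. Expressing the compatibility between a $p$-map and a product through squares is an idea from the theory of restricted Poisson algebras [BK, BYZ].

**Theorem 9.** *Let $p$ be odd. A $\Gamma(Pois)$-algebra is the same as a non-unital Poisson algebra with divided powers $\gamma_n$ for its product and a restricted Lie structure for its bracket, such that*
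$$\{\gamma_p(a),b\}=\gamma_{p-1}(a)\{a,b\},\qquad (a^2)^{[p]}=0,\qquad\gamma_p(a)^{[p]}=0.\tag{8}$$

*Proof.* We use the descriptions of $\Gamma(Com)$ and $\Gamma(Lie)$ recalled in §1, and the fact that composition gives an isomorphism $Com\circ Lie\cong Pois$ [F1]. By Lemma 2, the free $\Gamma(Pois)$-algebra on $X$ is $\Gamma^+(L)$, where $L$ is the free restricted Lie algebra on $X$.

*The identities hold.* The Leibniz rule expresses $\{x_1\cdots x_n,y\}$ as the transfer of $x_1\cdots x_{n-1}\{x_n,y\}$. By (β4) and (β7),
$$\{\gamma_n(a),b\}=\gamma_{n-1}(a)\{a,b\}\qquad(n\ge2).$$
Multiplication by $\gamma_{n-1}(a)$ commutes with $\mathrm{ad}\,a$, and $\gamma_{n-1}(a)^p=0$. Hence $u=\gamma_n(a)^{[p]}$ satisfies $\{u,b\}=0$ in the free algebra on $a,b$.

Now $u$ lies in the free algebra on $a$. So it is a divided power polynomial without constant term in the elements $a_i=a^{[p]^i}$, and
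$$0=\{u,b\}=\sum_i\partial_i(u)\{a_i,b\},$$
where $\partial_i$ lowers the divided exponent of $a_i$ by one. The elements $a_i$ and $\{a_i,b\}=(\mathrm{ad}\,a)^{p^i}b$ are nonzero in $L$ and have distinct bidegrees, so they are linearly independent. Thus all $\partial_iu$ vanish, which forces $u=0$. The cases $n=2$ and $n=p$ give (8).

*The identities suffice.* Let $A$ be the free algebra on $X$ for the stated axioms, and let $S$ be the image of the divided power homomorphism $\Gamma^+(L)\to A$. Each $\gamma_n$ is a polynomial in the iterates of $\gamma_p$. So $S$ is generated from the image of $L$ by linear combinations, products and $\gamma_p$.

The Leibniz rule and the first identity of (8) give $\{S,L\}\subseteq S$, and then $\{S,S\}\subseteq S$. By Jacobson's formula for $(u+v)^{[p]}$, the set
$$\{u\in S:u^{[p]}\in S\}$$
is therefore a subspace. It contains the image of $L$. By (8), it contains $v^2$ and $\gamma_p(v)$ for all $v\in S$. Since $p$ is odd, it contains all products as well. These elements span $S$.

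Thus $S$ is closed under every operation, and $S=A$. The composite $\Gamma^+(L)\to A\to\Gamma(Pois,kX)$ is an isomorphism and its first map is onto, so both maps are isomorphisms. The two varieties have the same free algebras and coincide. ∎
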